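# The Round Complexity of Additive Spanners in CONGEST

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that computing an additive spanner with constant error and at most $m\ge n^{4/3}$ edges takes $n^{2-o(1)}/m$ rounds in the CONGEST model, even on graphs of logarithmic diameter. The best previous lower bound was about the square root of this quantity, and it applied only to graphs of large diameter. We also give matching algorithms, whose running time does not depend on the diameter when $m=\tilde O(n^{3/2})$. The $+2$, $+4$ and $+6$ spanners with $\tilde O(n^{3/2})$, $\tilde O(n^{7/5})$ and $\tilde O(n^{4/3})$ edges therefore have round complexity $n^{1/2\pm o(1)}$, $n^{3/5\pm o(1)}$ and $n^{2/3\pm o(1)}$, respectively. We obtain similarly tight bounds for $+2$ sourcewise and subsetwise spanners.

## 1. Introduction

Let $G=(V,E)$ be a connected, undirected, unweighted graph with $n$ vertices and diameter $D$. A subgraph $H$ is a *$+\beta$ spanner for* $P\subseteq V\times V$ if $d_H(u,v)\le d_G(u,v)+\beta$ for all $(u,v)\in P$. The cases $P=V\times V$, $P=S\times V$ and $P=S\times S$ are called *all-pairs*, *sourcewise* and *subsetwise*. The general case is called *pairwise*.

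In the CONGEST model, $G$ is also the communication network. In each round, each node sends $b=O(\log n)$ bits to each neighbor. At the end, the nodes output their incident spanner edges. Logarithms are base 2, and $\tilde O,\tilde\Omega$ hide factors polylogarithmic in $n$.

### 1.1 Previous results

**Algorithms.** Lenzen and Peleg [LP13] constructed $+2$ spanners in CONGEST. Censor-Hillel, Kavitha, Paz and Yehudayoff [CKPY18] constructed $+4$ and $+8$ spanners. They also gave pairwise spanners, and $O(|S|+D)$-round algorithms for sourcewise and subsetwise spanners. Censor-Hillel, Paz and Ravid [CPR18] then constructed $+6$ spanners with $\tilde O(n^{4/3})$ edges. Abboud and Bodwin [AB17] showed that the size exponent $4/3$ is optimal for every constant error.

**Lower bounds.** Pettie [Pet10] showed that constant additive error with $m=n^{1+\rho}$ edges requires $\Omega(n^{(1-\rho)/2})=\Omega(\sqrt{n^2/m})$ rounds. His proof is a locality argument and needs $D$ to be at least as large as the bound.

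The bandwidth lower bound of [CKPY18] is $\Omega(p/(n\log n))$ for pairwise spanners on $p$ pairs. For error $+2$, it applies when $p$ and $m$ are at most $cn^{3/2}$ for a small constant $c$. It relies on some nodes not knowing $P$, and it does not apply to all-pairs spanners.

Whether the all-pairs running times can be improved, and whether a stronger CONGEST lower bound holds, were left open in [CPR18]. I know of no later progress on either question.

| Error, edges | Previous lower bound | Previous upper bound | New lower bound | New upper bound |
|---|---|---|---|---|
| $+2$, $\tilde O(n^{3/2})$ | $\tilde\Omega(n^{1/4})$ | $\tilde O(n^{1/2}+D)$ [LP13] | $n^{1/2-o(1)}$ | $\tilde O(n^{1/2})$ |
| $+4$, $\tilde O(n^{7/5})$ | $\tilde\Omega(n^{3/10})$ | $\tilde O(n^{3/5}+D)$ [CKPY18] | $n^{3/5-o(1)}$ | $\tilde O(n^{3/5})$ |
| $+6$, $\tilde O(n^{4/3})$ | $\tilde\Omega(n^{1/3})$ | $\tilde O(n^{2/3}+D)$ [CPR18] | $n^{2/3-o(1)}$ | $\tilde O(n^{2/3})$ |

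The second column is Pettie's bound as stated in [CKPY18]. In [CPR18], its last entry is quoted as $\tilde\Omega(n^{3/8})$.

### 1.2 New results

Our lower bound applies to randomized algorithms that meet their time, size and stretch guarantees with probability at least $2/3$. Nodes may share randomness and may know $n$, $S$ and their neighbors' identifiers. An edge belongs to the output if either endpoint selects it.

**Theorem 1 (main result).** *Let $2\le\beta\le n$ and $1\le t\le n^{2/3}$. Consider a CONGEST algorithm that, given a set $S$ of at most $t$ nodes, computes a $+\beta$ spanner for $S\times S$ with at most $n^2/t$ edges.*

*(a) Even on graphs of diameter $O(\beta^2\log n)$, its number of rounds is at least*
$$\Big\lfloor t\cdot 2^{-O(\sqrt{\log n\cdot\log(\beta\log n)})}\Big\rfloor .$$

*(b) For fixed $\beta$ and $\varepsilon\in(0,1]$ and all large $n$, it needs at least $\lfloor t/n^{\varepsilon}\rfloor$ rounds, even on graphs of constant diameter $O(\beta^2/\varepsilon)$.*

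All-pairs and sourcewise spanners are in particular spanners for $S\times S$. Hence, for every error $\beta=n^{o(1)}$ and edge budget $m$, Theorem 1 gives these lower bounds, up to a factor $n^{o(1)}$:

- all-pairs: $\min\{n^2/m,\ n^{2/3}\}$;
- sourcewise and subsetwise: $\min\{|S|,\ n^2/m,\ n^{2/3}\}$;
- pairwise with $p$ pairs: $\min\{\sqrt p,\ n^2/m,\ n^{2/3}\}$.

In the $+2$ setting of [CKPY18], the last bound is polynomially larger than $p/n$ whenever $n^{\varepsilon}\le p\le n^{3/2-\varepsilon}$. It also holds when every node knows $P$, a case raised in the discussion section of that paper.

**Theorem 2.** *Suppose all nodes know $n$ and a parameter $1\le h\le n$. With high probability, each of the following spanners can be constructed with $\tilde O(nh)$ edges in $\tilde O(n/h+D)$ rounds, and alternatively in $\tilde O(n/h+h)$ rounds:*

1. *$+2$ all-pairs, if $h\ge n^{1/2}$;*
2. *$+4$ all-pairs, if $h\ge n^{2/5}$;*
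3. *$+6$ all-pairs, if $h\ge n^{1/3}$;*
4. *$+2$ sourcewise, if $h\ge (n|S|)^{1/4}$;*
5. *$+2$ subsetwise, if $h\ge |S|^{1/2}$.*

*The last two can also be constructed in $\tilde O(|S|+D)$ rounds.*

The $\tilde O(n/h+D)$ bounds in items 1–3 are essentially known. The diameter-free bounds are new. Compared with [CKPY18], item 4 is faster for $|S|\gg n^{3/5}$, and item 5 reduces the size from $\tilde O(n|S|^{2/3})$ to $\tilde O(n|S|^{1/2})$.

**Corollary 3.** *In any item of Theorem 2, let the budget $m\le n^2$ exceed the smallest allowed value of $nh$ by at least a suitable polylogarithmic factor. On graphs of polylogarithmic diameter, the round complexity is*

- *$(n^2/m)\cdot n^{\pm o(1)}$ in items 1–3;*
- *$\min\{|S|,n^2/m\}\cdot n^{\pm o(1)}$ in items 4–5.*

*If $m=\tilde O(n^{3/2})$, the first statement also holds with no restriction on the diameter.*

*Proof.* Apply Theorem 2 with $h=m/(n\operatorname{polylog} n)$. Apply Theorem 1 with $t=n^2/m$ or $t=\min\{|S|,n^2/m\}$, respectively. In every item, the condition on $h$ implies $t\le n^{2/3}$. ∎

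### 1.3 The idea and its sources

We start from the geometry of Abboud and Bodwin [AB17]. It uses Behrend's sphere construction [Beh46], alternating coordinates, subdivided edges, and dense gadgets in place of vertices. The result is a layered graph with about $t$ positions per layer and about $t^2$ "lines", each of which is expensive to leave.

At several places, we replace one edge of each line by a $W\times W$ biclique. Only one edge of this biclique lies on the line's shortest path, and random choices elsewhere in the graph determine which one. We take $t^2W^2$ somewhat larger than $m$, so most biclique edges must be discarded. The idea that discarding edges safely requires information comes from the partial-complement problem of [CKPY18].

The obstacle is that these bicliques are attached through about $tW$ edges. A two-party argument on that cut gives only about $t/W$ rounds. The new ingredient is to widen the graph gradually, by a factor $K$ at a time. The stage that widens from $w$ to $Kw$ holds about $t^2w$ random digits, but has only $O(tKw)$ boundary edges. In far fewer than $t/K$ rounds, it reveals almost nothing about a typical digit. Only about $t^2$ of its digits matter, but the preceding stages determine which ones, and they face the same limitation. We make this precise with standard information-theoretic tools from communication complexity.

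## 2. The hard graphs

### 2.1 Construction

Fix integers $K\ge2$ and $r\ge1$, and set
$$B=\lfloor\beta/2\rfloor+1,\qquad L=B(2r+1),\qquad W=K^r.$$
Note that $\beta<2B$. Let $\Gamma$ be a finite abelian group and $A\subseteq\Gamma$ a nonempty set such that, for $a,a_1,\dots,a_L\in A$,
$$a_1+\dots+a_L=La\quad\Longrightarrow\quad a_1=\dots=a_L=a. \tag{1}$$

Elements of $\Gamma^2$ are *positions*. A *line* is a triple $\lambda=(z,a,a')$ in $\Lambda=\Gamma^2\times A\times A$. For such a line, put
$$p_j(\lambda)=z+j(a,a'),\qquad q_j(\lambda)=p_{j-1}(\lambda)+(a,0).$$

The graph has $L$ *stages*, numbered $1,\dots,L$ and grouped into $B$ consecutive *blocks* of $2r+1$ stages. For $j=(c-1)(2r+1)+i$ with $1\le c\le B$ and $0\le i\le 2r+1$, let $U_j$ be the set of strings over $[K]$ of length $\min\{i,2r+1-i\}$. Across a block, the string lengths are thus
$$0,1,\dots,r,r,\dots,1,0.$$
Stage $j$ is *growing*, *central* or *shrinking* if the strings of $U_j$ are respectively longer than, as long as, or shorter than those of $U_{j-1}$. Each block has $r$ growing stages, then one central stage, then $r$ shrinking stages.

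**Vertices.** Stage $j$ has its own four disjoint vertex sets:

- *entries* $(z,u)\in\Gamma^2\times U_{j-1}$;
- *in-ports* $(z,a,u)\in\Gamma^2\times A\times U_{j-1}$;
- *out-ports* $(z,a',v)\in\Gamma^2\times A\times U_j$;
- *exits* $(z,v)\in\Gamma^2\times U_j$.

**Fixed edges.** A *wire* is a path of $B$ edges whose interior vertices are new. Within each stage, we add two kinds of wires:

- from each entry $(z,u)$ to the in-port $(z+(a,0),a,u)$, for every $a\in A$;
- from each out-port $(z,a',v)$ to the exit $(z+(0,a'),v)$.

For $j<L$, a single edge, called a *link*, joins each exit $(z,v)$ of stage $j$ to the entry $(z,v)$ of stage $j+1$.

Finally, a *hub* vertex is joined by a wire to each entry of stage 1. We attach leaves to the hub to bring the number of vertices up to $n$. The hub, its wires and its leaves count as part of stage 1.

**Switch edges.** For a line $\lambda=(z,a,a')$ and strings $u\in U_{j-1}$, $v\in U_j$, let $e_j(\lambda,u,v)$ be the potential edge between
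$$\text{the in-port }(q_j(\lambda),a,u)\quad\text{and}\quad\text{the out-port }(q_j(\lambda),a',v)$$
of stage $j$. Distinct triples $(\lambda,u,v)$ give distinct potential edges, because $q_j(\lambda),a,a'$ determine $\lambda$. The following rules say which of them are present; a dot denotes appending a digit to a string.

- In a central stage, all of them are present.
- A growing stage has a *table* $X_j:\Lambda\times U_{j-1}\to[K]$. The edge is present exactly when $v=u\cdot X_j(\lambda,u)$.
- A shrinking stage has a table $X_j:\Lambda\times U_j\to[K]$. The edge is present exactly when $u=v\cdot X_j(\lambda,v)$.

Call the resulting graph $G_X$. Let $S$ consist of the entries of stage 1 and the exits of stage $L$, so that $|S|=2|\Gamma|^2$. The vertex set, the identifiers, $S$, the wires and the links do not depend on the tables.

### 2.2 Routes and key edges

Fix a line $\lambda$ and a block $c$, with central stage $j$. There is exactly one sequence of strings $u_i\in U_i$, for $j-r-1\le i\le j+r$, such that $e_i(\lambda,u_{i-1},u_i)$ is present in every stage $i$ of the block. Indeed, the first and last strings are empty, and the rules force
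$$
\begin{aligned}
u_i&=u_{i-1}\cdot X_i(\lambda,u_{i-1}) &&\text{for } i=j-r,\dots,j-1,\\
u_{i-1}&=u_i\cdot X_i(\lambda,u_i) &&\text{for } i=j+r,\dots,j+1.
\end{aligned}\tag{2}
$$
The central stage imposes no condition. Define the *key edge*
$$\operatorname{key}(\lambda,c)=e_j(\lambda,u_{j-1},u_j).$$

Let $s_\lambda$ be the entry of stage 1 at position $p_0(\lambda)$, and let $s'_\lambda$ be the exit of stage $L$ at position $p_L(\lambda)$. The switch edges just described, over all blocks, are joined by wires and links into a path from $s_\lambda$ to $s'_\lambda$. We call it the *route* of $\lambda$. Its length is $\Delta=L(2B+2)-1$.

**Lemma 4.** *Before padding with leaves, $G_X$ has at most $5BL|\Gamma|^2|A|W$ vertices. It is connected and has diameter $O(BL)$.*

*Proof.* Set aside the hub and its wires, which contribute at most $B|\Gamma|^2$ additional vertices. Each stage has at most $2|\Gamma|^2|A|W$ wires. These cover its vertices, and each has $B+1\le2B$ vertices. This gives the vertex bound.

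Every entry of a growing or central stage has a path of length $2B+1$ to some exit of that stage. To find one, choose a line through the entry's position and use a switch edge of that line allowed by the rule. Symmetrically, every exit of a shrinking or central stage has such a path to some entry. Following these paths and the links, every vertex reaches an entry $(z,u)$ of some central stage $j$ in $O(Br)$ steps.

Choose a line $\lambda$ with $p_{j-1}(\lambda)=z$, and let $a$ be its first direction. The entry is wired to the in-port $(q_j(\lambda),a,u)$. This in-port is adjacent to the out-port of the key edge of $\lambda$ in that stage. From there, the route of $\lambda$ leads back to $s_\lambda$, which is wired to the hub. ∎

**Lemma 5.** *Let $H$ be a $+\beta$ spanner for $S\times S$ in $G_X$. For every line $\lambda$, there is a block $c$ with $\operatorname{key}(\lambda,c)\in H$.*

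*Proof.* Direct all edges *forward*: from the leaves to the hub, from the hub to stage 1, then through entries, in-ports, out-ports and exits, and across links to the next stage. The vertices can be assigned levels so that each forward step increases the level by one. Here $s_\lambda$ has level 0 and $s'_\lambda$ has level $\Delta$. A path between them with $x$ backward steps therefore has length $\Delta+2x$.

The route has length $\Delta$, so $H$ contains a simple path $Q$ from $s_\lambda$ to $s'_\lambda$ of length at most $\Delta+\beta<\Delta+2B$. Thus $Q$ has fewer than $B$ backward steps. Interior vertices of wires have degree two, so $Q$ traverses completely any wire that it enters. Consequently, it traverses wires only forward.

This determines the shape of $Q$.

- From $s_\lambda$, or from an entry reached by a link, it must follow a wire to an in-port.
- It then follows one or more switch edges, which do not change the position.
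- It must leave the ports along a wire from an out-port to an exit.
- From an exit, its only possible continuation is the link to the next stage.

So $Q$ visits the stages once each, in order. Let $a_j$ and $a'_j$ be the elements of $A$ labelling its first and last ports in stage $j$. Its position changes by $(a_j,a'_j)$ in that stage. Writing $\lambda=(z,a,a')$, we obtain
$$\sum_{j=1}^L(a_j,a'_j)=L(a,a').$$
By (1), $a_j=a$ and $a'_j=a'$ for all $j$. Let $u_j$ be the string of the exit used in stage $j$, and let $u_0$ be empty. The first and last ports of $Q$ in stage $j$ are then $(q_j(\lambda),a,u_{j-1})$ and $(q_j(\lambda),a',u_j)$.

Since there are $B$ blocks, some block $c$ contains no backward step of $Q$. In each stage $j$ of that block, $Q$ uses exactly one switch edge, which must be $e_j(\lambda,u_{j-1},u_j)$. By the uniqueness of the sequence (2), the edge used in the central stage is $\operatorname{key}(\lambda,c)$. ∎

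## 3. The key edges cannot be located quickly

**Proposition 6.** *Suppose that*
$$5BL|\Gamma|^2|A|W\le n\qquad\text{and}\qquad 3m\le|\Lambda|W^2. \tag{3}$$
*Suppose that on every $G_X$, with probability at least $2/3$, an algorithm outputs within $T$ rounds a $+\beta$ spanner for $S\times S$ with at most $m$ edges. Then*
$$T\ge\frac{|A|^2}{18\,bKL^2}.$$

*Proof.* Choose all table cells independently and uniformly from $[K]$. For a central stage, let $X_j$ be a constant. By averaging, we can fix the algorithm's randomness so that it succeeds with probability at least $2/3$ over $X$. We run it for exactly $T$ rounds. We assume that every message has exactly $b$ bits; encoding shorter messages and silence changes $b$ by at most one.

For $1\le j<L$, let $\Pi_j$ record all messages sent on the links between stages $j$ and $j+1$. It has $2bT|\Gamma|^2|U_j|$ bits. Let $\Pi_0$ and $\Pi_L$ be empty, and write $\Pi=(\Pi_0,\dots,\Pi_L)$. We write $\operatorname{TV}$ for total variation distance.

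**Step 1: conditioning on $\Pi$ keeps the tables independent.**

Every edge that depends on $X_j$ has both endpoints in stage $j$. The initial states of the nodes of stage $j$ therefore depend only on $X_j$.

Fix a possible value $\pi$ of $\Pi$. Given a table $x_j$, we can simulate stage $j$ in isolation, feeding it the incoming messages recorded in $\pi_{j-1}$ and $\pi_j$. Let $\mathcal R_j(\pi_{j-1},\pi_j)$ be the set of tables for which this simulation produces the recorded outgoing messages. Then
$$\Pi=\pi\quad\Longleftrightarrow\quad X_j\in\mathcal R_j(\pi_{j-1},\pi_j)\ \text{ for every }j.$$
The forward implication is immediate. The reverse follows by induction on rounds: as long as the link messages agree with $\pi$, each stage is in the same state as in its simulation, so its next messages also agree with $\pi$.

This has three consequences.

- (i) Given $\Pi$, the tables $X_1,\dots,X_L$ are independent of one another.
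- (ii) The law of $X_j$ given $\Pi$ depends only on $(\Pi_{j-1},\Pi_j)$.
- (iii) The outputs of the nodes in central stages are determined by $\Pi$.

**Step 2: a typical cell remains almost uniform.**

Let $j$ be a non-central stage, and put $w_j=\min\{|U_{j-1}|,|U_j|\}$. Its table has $M_j=|\Gamma|^2|A|^2w_j$ cells, and $|U_{j-1}|+|U_j|\le2Kw_j$. The cells are independent before conditioning. Together with (ii), this gives
$$
\sum_{\text{cells }y} I(X_j(y);\Pi)\le I(X_j;\Pi)=I(X_j;\Pi_{j-1},\Pi_j)\le4bTK|\Gamma|^2w_j .
$$

For a line $\lambda$, define
$$\delta_j(\pi,\lambda)=\frac1{w_j}\sum_u\operatorname{TV}\big(\operatorname{Law}(X_j(\lambda,u)\mid\Pi=\pi),\ \operatorname{Unif}[K]\big),$$
where $u$ ranges over the $w_j$ strings indexing the table.

The quantity $I(X_j(y);\Pi)$ is the expected Kullback–Leibler divergence of the conditional law of $X_j(y)$ from the uniform law. Pinsker's inequality $\operatorname{TV}\le\sqrt{\mathrm{KL}/2}$ and Jensen's inequality now give
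$$
\frac1{|\Lambda|}\sum_\lambda\mathbb E\,\delta_j(\Pi,\lambda)
\le\sqrt{\frac{4bTK|\Gamma|^2w_j}{2M_j}}
=\frac{\sqrt{2bKT}}{|A|}=:\eta. \tag{4}
$$
The width $w_j$ has cancelled.

**Step 3: the key edges remain almost uniform.**

Fix $\pi$, a line $\lambda$, and a block $c$ with central stage $j$. All distributions in this step are conditioned on $\Pi=\pi$. Let $\mu_i$ be the law of the string $u_i$ defined by (2), and let $\nu_i$ be the uniform law on $U_i$.

Consider a growing stage $i$ of the block. The string $u_{i-1}$ is a function of earlier tables, so by (i) it is independent of $X_i$. Hence $\mu_i=\mu_{i-1}\mathcal K_i$, where the Markov kernel $\mathcal K_i$ sends $u$ to the law of $u\cdot X_i(\lambda,u)$.

Different strings $u$ have disjoint sets of extensions, so $\operatorname{TV}(\nu_{i-1}\mathcal K_i,\nu_i)=\delta_i(\pi,\lambda)$. Applying a kernel cannot increase total variation distance. Therefore
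$$\operatorname{TV}(\mu_i,\nu_i)\le\operatorname{TV}(\mu_{i-1},\nu_{i-1})+\delta_i(\pi,\lambda).$$

At the start of the block the string is empty, and the distance is zero. Thus $\operatorname{TV}(\mu_{j-1},\nu_{j-1})$ is at most the sum of $\delta_i(\pi,\lambda)$ over the growing stages of the block. The same argument from the other end bounds $\operatorname{TV}(\mu_j,\nu_j)$ by the sum over the shrinking stages.

The strings $u_{j-1}$ and $u_j$ depend on disjoint sets of tables, so they are independent by (i). The distance of their joint law from uniform is therefore at most the sum of these two bounds. Let
$$E(\lambda,c)=\{e_j(\lambda,u,v):u,v\in[K]^r\},$$
a set of $W^2$ edges. For any edge set $Y$ determined by $\pi$, we have shown
$$
\Pr[\operatorname{key}(\lambda,c)\in Y\mid\Pi=\pi]
\le\frac{|Y\cap E(\lambda,c)|}{W^2}
+\sum_{\substack{i\text{ in block }c\\ i\ne j}}\delta_i(\pi,\lambda). \tag{5}
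$$

**Step 4: conclusion.**

Let $Y$ be the set of central switch edges in the output if there are at most $m$ of them, and let $Y=\emptyset$ otherwise. By (iii), $Y$ is determined by $\Pi$. By Lemma 5, whenever the algorithm succeeds, $Y$ contains a key edge of every line. So for every $\lambda$,
$$\frac23\le\sum_{c=1}^B\Pr[\operatorname{key}(\lambda,c)\in Y].$$

Average this over $\lambda$. The sets $E(\lambda,c)$ are pairwise disjoint, and $|Y|\le m$. Hence (5), (4) and (3) give
$$\frac23\le\frac{m}{|\Lambda|W^2}+L\eta\le\frac13+L\eta.$$
Thus $\eta\ge1/(3L)$, which rearranges to the claimed bound. ∎

## 4. Proof of Theorem 1

We need the following form of Behrend's construction.

**Lemma 7.** *Let $L_*$ and $k$ be positive integers, and let $g\ge1$ be real. There are an abelian group $\Gamma$ and a nonempty set $A\subseteq\Gamma$, satisfying (1) for every $L\le L_*$, with*
$$|\Gamma|\le g,\qquad |A|\ge\frac{g^{1-2/k}}{k(2L_*)^k}.$$

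*Proof.* Let $N=\lfloor g^{1/k}/L_*\rfloor$. If $N=0$, then $g<L_*^k$ and the trivial group suffices. Otherwise $g^{1/k}/(2L_*)\le N\le g^{1/k}$. Take $\Gamma=(\mathbb Z/L_*N\mathbb Z)^k$.

The squared Euclidean norm takes at most $kN^2$ values on $\{0,\dots,N-1\}^k$. Let $A$ be a largest set of these vectors with a common norm. Then $|A|\ge N^k/(kN^2)$, which gives the size bound.

For $L\le L_*$, all coordinates on both sides of the equation in (1) lie in $[0,L_*N)$, so the equation holds in $\mathbb Z^k$. It follows that
$$\sum_i\|a_i-a\|^2=2L\|a\|^2-2\Big\langle\sum_i a_i,\ a\Big\rangle=0 .$$
Hence every $a_i$ equals $a$. ∎

Let $m=n^2/t$, and leave the integer $K\ge2$ free for now. Set
$$r_*=\lceil\log_K(2n)\rceil,\qquad L_*=B(2r_*+1),\qquad g=\frac{\sqrt t}{10KL_*^2},\qquad \Phi=\sqrt{\log n\cdot\log(2L_*)}.$$
We claim that, on graphs of diameter $O(BL_*)$, the number of rounds satisfies
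$$T\ge\left\lfloor\frac{t}{28800\,bK^3L_*^{10}\,2^{8\Phi}}\right\rfloor. \tag{6}$$
If $g<1$, the right side is zero, so assume $g\ge1$.

Apply Lemma 7 with $k=\lceil\sqrt{\log n/\log(2L_*)}\rceil$. We have
$$g^{2/k}\le n^{2/k}\le2^{2\Phi},\qquad k(2L_*)^k\le(2L_*)^{2k}\le4L_*^2\,2^{2\Phi}.$$
Therefore
$$|A|\ge\frac{g}{4L_*^2\,2^{4\Phi}}. \tag{7}$$

Let $r$ be the least positive integer with $|\Gamma||A|K^r\ge2\sqrt m$. Since $\sqrt m\le n$, we have $r\le r_*$, and so $B\le L\le L_*$. The second condition in (3) holds because
$$|\Lambda|W^2=(|\Gamma||A|W)^2\ge4m.$$

The hypothesis $t\le n^{2/3}$ gives $|\Gamma||A|\le g^2\le t\le\sqrt m$. Together with the minimality of $r$, this implies $|\Gamma||A|W\le2K\sqrt m$. Hence
$$5BL|\Gamma|^2|A|W\le5L_*^2\cdot g\cdot2K\sqrt m=\sqrt{tm}=n,$$
which is the first condition in (3). Also $|S|=2|\Gamma|^2\le2g^2\le t$. Proposition 6 and (7) now give (6), and Lemma 4 gives the diameter bound.

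**Part (a).** Take $K=2$. Then $L_*=O(\beta\log n)$, and the diameter is $O(\beta^2\log n)$. Since $\beta\le n$, we have $\log L_*=O(\log n)$, and hence $\log L_*=O(\Phi)$. The denominator in (6) is therefore $2^{O(\Phi)}$, as required.

**Part (b).** Take $K=\lceil n^{\varepsilon/4}\rceil$. Then $L_*=O(\beta/\varepsilon)$, and the diameter is $O(\beta^2/\varepsilon)$. The denominator in (6) is $n^{3\varepsilon/4+o(1)}$, which is at most $n^\varepsilon$ for large $n$. ∎

## 5. Proof of Theorem 2

The algorithms combine known ideas:

- clustering and sampled shortest-path trees [ACIM99, Che13, KV13, CKPY18];
- Woodruff's use of almost-shortest paths and sampling at several scales [Woo10];
- scheduling by random delays [LMR94];
- sampling to preserve long distances exactly, in the spirit of [BCE05].

Write $d=d_G$. We first fix an integer $1\le R\le2n$ and handle pairs at distance at most $R$. Section 5.4 removes this restriction.

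### 5.1 Sampling

Fix one shortest path for each pair of vertices. These paths are used only in the analysis. Call a vertex *heavy* if its degree is at least $h$.

A vertex has at most three neighbors on any shortest path. So if a shortest path has at least $k$ heavy vertices, then at least $kh/3$ vertices are adjacent to it. In particular, $k\le3n/h$.

For each $k\in\{1,2,4,\dots\}$ with $k\le3n/h$, put each vertex into a set $C_k$ independently with probability $\min\{1,\gamma\ln n/(kh)\}$, where $\gamma$ is a large constant. By Chernoff and union bounds, the following hold with high probability:

- $|C_k|=O(n\log n/(kh))$ for every $k$;
- every fixed path with at least $k$ heavy vertices has a vertex adjacent to a member of $C_k$.

Applied to one-vertex paths, the second property gives each heavy vertex $w$ a neighbor $c(w)\in C_1$.

Let $H_0$ consist of the edges $\{w,c(w)\}$ and all edges with a non-heavy endpoint. It has $O(nh)$ edges and is built in $O(1)$ rounds. Edges outside $H_0$ are called *missing*. The output $H$ starts as $H_0$.

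### 5.2 A subroutine

**Lemma 8.** *Suppose each node knows whether it belongs to $X$ and to $Y$. Suppose all nodes know a budget $\kappa$, possibly infinite, and an integer $\sigma$ with $\max\{1,|X|\}\le\sigma\le n$. There is a procedure $\mathrm{Connect}(X,Y,\kappa)$ that takes $O((\sigma+R)\log n)$ rounds and has these properties with high probability.*

1. *It adds at most $\min\{\kappa|X||Y|,\ 3n|X|\}$ missing edges to $H$.*
2. *If $x\in X$ and $y\in Y$ are joined by a walk of length $\ell\le\min\{R+3,\ d(x,y)+2\}$ with at most $\kappa$ missing edges, counted with multiplicity, then afterwards $d_H(x,y)\le\ell$.*

*Proof.* Fix $x\in X$. Call $(v,\ell)$ a *state* if there is an $x$–$v$ walk of length $\ell$ and $\ell\le\min\{R+3,d(x,v)+2\}$. Let $f(v,\ell)$ be the least number of missing edges on such a walk. Each vertex has at most three states.

By the triangle inequality, every prefix of a walk that witnesses a state also witnesses a state. Thus $f(x,0)=0$, and for $\ell\ge1$,
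$$f(v,\ell)=\min_u\big(f(u,\ell-1)+\mathbf 1[\{u,v\}\text{ is missing}]\big),$$
where $u$ ranges over the neighbors of $v$ for which $(u,\ell-1)$ is a state.

We compute this recurrence synchronously. In step $\ell+1$, each $v$ with a state $(v,\ell)$ sends $(x,\ell,f(v,\ell))$ to its neighbors. A node learns its distance from $x$ from the first message it receives about $x$, so it can recognize its states. Each state other than $(x,0)$ stores a minimizing predecessor.

To run all sources together, delay each by an independent uniform number of steps in $\{1,\dots,\sigma\}$. For a fixed node and step, the number of sources for which the node transmits is a sum of independent indicators with total mean at most 3. With high probability, this number is $O(\log n)$ for all nodes and steps. Each step can then be performed in $O(\log n)$ rounds.

Finally, for each source, every $y\in Y$ marks its state of least length with $f\le\kappa$, if one exists. We run the schedule backward. Each marked state marks its predecessor and adds the connecting edge to $H$. Each such message reverses a message of the forward pass, so the same time bound holds.

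The marked walks establish property 2. Each has at most $\kappa$ missing edges, and each of the at most $3n|X|$ states adds at most one edge. This proves property 1. ∎

Property 2 is symmetric in $X$ and $Y$, so we may exchange their roles without affecting the stretch guarantee.

### 5.3 Nearby pairs

We use one observation repeatedly. Suppose $z$ is adjacent to a vertex $w$ on a shortest path with endpoint $s$. The walk from $z$ through $w$ and along the path to $s$ has length
$$1+d(w,s)\le d(z,s)+2 .$$

**Subsetwise spanners (item 5).** For every sampled scale $k$, run $\mathrm{Connect}(C_k,S,2k)$. This adds $\tilde O(|S|n/h)$ edges, which is $\tilde O(nh)$ when $h\ge|S|^{1/2}$.

Let $s,s'\in S$ satisfy $d(s,s')\le R+2$. If their fixed path has no heavy vertex, it lies in $H_0$. Otherwise its number of heavy vertices lies in $[k,2k)$ for some scale $k$, and some $z\in C_k$ is adjacent to a vertex $w$ on it. The walks from $z$ through $w$ to $s$ and to $s'$ each have at most $2k$ missing edges. Lemma 8 gives
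$$d_H(s,s')\le(d(s,w)+1)+(1+d(w,s'))=d(s,s')+2.$$

**Sourcewise and $+2$ all-pairs spanners (items 4 and 1).** Let $k$ be the least power of two that is at least $\max\{1,n/h^2\}$. Then $k\le3n/h$. Make two calls:

1. $\mathrm{Connect}(C_k,V,\infty)$;
2. if $k>1$, $\mathrm{Connect}(C_1,S,k)$.

The first call adds $\tilde O(nh)$ edges, since $|C_k|=\tilde O(h)$. The second adds $\tilde O(|S|n^2/h^3)$ edges, which is $\tilde O(nh)$ when $h\ge(n|S|)^{1/4}$.

Let $s\in S$ and $v\in V$ satisfy $d(s,v)\le R+2$. If their fixed path has no heavy vertex, it lies in $H_0$. If it has at least $k$ heavy vertices, the first call gives error at most 2 through a vertex of $C_k$, as above.

In the remaining case $k>1$. Let $w$ be the last heavy vertex on the path. The walk from $c(w)$ through $w$ to $s$ has at most $k$ missing edges, so $d_H(s,c(w))\le d(s,w)+1$. The edge $\{c(w),w\}$ and the subpath from $w$ to $v$ lie in $H_0$. Hence $d_H(s,v)\le d(s,v)+2$.

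If $h\ge\sqrt n$, then $k=1$ and the second call is omitted. We may then take $S=V$, which gives item 1.

**The $+4$ and $+6$ spanners (items 2 and 3).** For item 2, run the sourcewise construction with $S=C_1$. Its size is $\tilde O(nh+n^3/h^4)$, which is $\tilde O(nh)$ for $h\ge n^{2/5}$. For item 3, run the subsetwise construction with $S=C_1$. Its size is $\tilde O(nh+n^2/h^2)$, which is $\tilde O(nh)$ for $h\ge n^{1/3}$. The sampling properties hold for all fixed paths at once, so $S$ may depend on the samples.

Let $d(u,v)\le R$. If the fixed path has no heavy vertex, it lies in $H_0$. Otherwise let $w$ and $w'$ be its first and last heavy vertices. The subpaths from $u$ to $w$ and from $w'$ to $v$ lie in $H_0$. Both $d(c(w),v)$ and $d(c(w),c(w'))$ are at most $R+2$. In item 2,
$$d_H(u,v)\le d(u,w)+1+\big(d(c(w),v)+2\big)\le d(u,v)+4.$$
In item 3,
$$d_H(u,v)\le d(u,w)+1+\big(d(c(w),c(w'))+2\big)+1+d(w',v)\le d(u,v)+6.$$

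Each construction makes $O(\log n)$ calls, each with $\tilde O(n/h)$ sources. It therefore takes $\tilde O(n/h+R)$ rounds.

### 5.4 All distances

**The bound $\tilde O(n/h+D)$.** In $O(D)$ rounds, build a BFS tree and broadcast twice its depth as $R$. Then $D\le R\le2D$, and Section 5.3 covers all relevant pairs.

**The bound $\tilde O(|S|+D)$.** Choose $R$ in the same way, and count $S$ on the tree. In the subsetwise construction, exchange the first two arguments of every call.

In the sourcewise case, if $|S|\le h$, use only $\mathrm{Connect}(S,V,\infty)$. This preserves all required distances and adds $O(nh)$ edges. If $|S|>h$, exchange the first two arguments of the second call. The first call already has only $\tilde O(h)=\tilde O(|S|)$ sources.

**The bound $\tilde O(n/h+h)$.** Run Section 5.3 with $R=\lceil n/h\rceil$. In addition, put each vertex into a set $Z$ independently with probability $\min\{1,\gamma\ln n/R\}$, and run $\mathrm{Connect}(Z,V,\infty)$. With high probability $|Z|=\tilde O(h)$, so this call adds $\tilde O(nh)$ edges in $\tilde O(h+n/h)$ rounds.

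Also with high probability, every $R$ consecutive vertices of every fixed path include a member of $Z$. Cut a fixed path of length greater than $R$ at its vertices in $Z$. Each piece is a shortest path of length at most $R$ with an endpoint in $Z$. By Lemma 8, the distance between its endpoints is preserved exactly. Hence every distance greater than $R$ is preserved exactly, and Section 5.3 handles the remaining pairs. ∎

## 6. What remains open

The bounds in Corollary 3 match up to a factor $2^{O(\sqrt{\log n\log\log n})}$, and we do not know whether this gap can be made polylogarithmic. We have not determined the complexity of general pairwise spanners as a function of $p$; there even the size bounds are still improving [CCTY26]. Nor do we know whether the additive $D$ can be removed when $m$ is polynomially larger than $n^{3/2}$.
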